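\documentclass[11pt]{amsart}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\SDT}{SDT}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\SBS}{SBS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\comp}{comp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tH}{\tilde H}

\title{Balanced Shifted Tableaux with Additive Ranks}
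\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the theorem of Gao, Gao and Gao on balanced shifted tableaux from one rank function to every additive rank function. Each of these exponentially many choices gives a family of tableaux in explicit bijection with the standard tableaux of the same shifted shape. Each family also has a semistandard version whose generating function is the Schur $Q$-function.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Edelman and Greene \cite{EG} discovered that the hook length formula counts a second family of fillings of a Young diagram. These are the \emph{balanced tableaux}, in which the rank of each entry within its hook is prescribed by the arm length. The column-strict balanced labelings of Fomin, Greene, Reiner and Shimozono \cite{FGRS} lift this count to symmetric functions. Viard \cite{V1} allowed arbitrary ranks and asked when the resulting fillings can be counted. From each vexillary permutation he built a choice of ranks on a straight shape for which the hook length formula still holds.

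For a shifted shape $\lambda$, Gao, Gao and Gao \cite{GGG} introduced extended hooks and one particular rank function $\rk$. They proved that the fillings with these ranks are counted by the number $f^\lambda$ of standard shifted tableaux. We show that this depends only on a linear property of $\rk$. Number the columns so that the last row starts in column $0$. Each negative column is then paired with a row $k$ and is denoted $k^*$. A rank function $r$ is \emph{additive} if
\[r(i,k^*)=r(i,0)+r(k,0),\qquad\text{and}\qquad r(i,j)-r(i,0)\text{ depends only on }j\text{ for }j>0.\]
Let $\BS(\lambda,r)$ be the set of fillings of $\lambda$ with $1,\ldots,|\lambda|$ in which the entry of each box $c$ is the $r(c)$-th largest in its extended hook. Our main theorem is the following.

\begin{theorem}\label{thm:main}
For every shifted shape $\lambda$ and every additive rank function $r$ on $\lambda$, there is an explicit bijection between $\BS(\lambda,r)$ and $\SYT(\lambda)$. In particular, $|\BS(\lambda,r)|=f^\lambda$.
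\end{theorem}

The case $r=\rk$ is \cite[Theorem 1.1]{GGG}. The hook length function is also additive, and it gives the standard tableaux after a fixed rearrangement of each row. Altogether $\lambda$ has at least $3^{(\lambda_1-1)/2}$ additive rank functions; the exact number is given in Proposition~\ref{prop:count}.

Our second theorem refines the count to an identity of symmetric functions. To our knowledge it is new even for $r=\rk$. We view the boxes of $\lambda$ as the edges of a graph, and allow repeated entries as long as the boxes holding any one value form a forest. Let $\SBS(\lambda,r)$ be the resulting set of tableaux, and let $\comp(B)$ be the total number of trees in the forests of $B$.

\begin{theorem}\label{thm:semi}
For every shifted shape $\lambda$ and every additive rank function $r$ on $\lambda$,
\[\sum_{B\in\SBS(\lambda,r)}2^{\comp(B)}\prod_{c\in\lambda}x_{B(c)}=Q_\lambda(x_1,x_2,\ldots).\]
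\end{theorem}

The bijection of Theorem~\ref{thm:main} is the composition
\[\BS(\lambda,r)\longleftrightarrow\ro(w^{\lambda,r})\longleftrightarrow\Red(w^{\lambda,r})\longleftrightarrow\SYT(\lambda)\]
for a signed permutation $w^{\lambda,r}$. The route through reflection orders and Kra\'skiewicz's insertion \cite{K89} is that of \cite{GGG}; see also \cite{K95,V2} for encodings of reduced words by labeled inversion sets. In place of padding $\lambda$ to a trapezoid, we build $w^{\lambda,r}$ one row at a time. The elements that arise are exactly the vexillary signed permutations of Anderson and Fulton \cite{AF}, whose Stanley symmetric functions are known \cite{BL,AF}. We recompute these functions from a formula for adding a row, which applies to non-vexillary elements as well. As a result, the enumerative statements need no insertion algorithm.

Section~\ref{sec:prelim} contains the definitions and the results that we quote. In Section~\ref{sec:reflection} we construct $w^{\lambda,r}$ and match its reduced words with $\BS(\lambda,r)$. In Section~\ref{sec:row} we compute its Stanley symmetric function and prove Theorem~\ref{thm:main}. Section~\ref{sec:semi} proves Theorem~\ref{thm:semi} and ends with a worked example.

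\section{Definitions and Preliminaries}\label{sec:prelim}
\subsection{Shifted shapes and rank functions}
We use the coordinates and hooks of \cite{GGG}. A strict partition $\lambda=(\lambda_1>\cdots>\lambda_d>0)$ is identified with its \emph{shifted shape}
\[\{(i,j): 1\le i\le d,\ i-d\le j\le\lambda_i+i-d-1\}.\]
Put $i^*=i-d-1$, so that the negative columns are $2^*,\ldots,d^*$. Let $\SYT(\lambda)$ be the set of fillings with $1,\ldots,|\lambda|$ that increase along rows and down columns, and let $f^\lambda=|\SYT(\lambda)|$.

The \emph{hook} $H(i,j)$ consists of $(i,j)$, the boxes to its right, the boxes below it and, if $j=k^*$, all of row $k$. If $\kappa_j$ is the length of column $j$, the hook lengths $h(i,j)=|H(i,j)|$ are
\begin{equation}\label{eq:hooks}
h(i,k^*)=\lambda_i+\lambda_k,\qquad h(i,j)=\lambda_i+\kappa_j-d-j\quad(j\ge0).
\end{equation}
In particular $h(i,0)=\lambda_i$. Thrall's formula \cite{Thrall} states that $f^\lambda=|\lambda|!/\prod_c h(c)$.

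The \emph{extended hook} $\tH(i,j)$ equals $H(i,j)$ for $j\ge0$. For $j=k^*$ it is the multiset obtained from $H(i,j)$ by counting $(k,0)$ twice. Boxes and entries of an extended hook are always counted with multiplicity.

\begin{defin}
A \emph{rank function} on $\lambda$ is a map $r:\lambda\to\Z$ with $1\le r(c)\le|\tH(c)|$ for all $c$. A filling $B:\lambda\to\Z_{>0}$ is \emph{$r$-balanced} if, for each box $c$, the $r(c)$-th term in the weakly decreasing list of the entries of $\tH(c)$ equals $B(c)$. We write $\BS(\lambda,r)$ for the set of $r$-balanced fillings that use each of $1,\ldots,|\lambda|$ once.
\end{defin}

We regard $\lambda$ as a simple graph on the vertex set $V(\lambda)=\{-d,\ldots,\lambda_1-d\}$, in which the box $(i,j)$ is the edge $\{i^*,j\}$. We set $V(\emptyset)=\{0\}$. For a set $A$ of edges, $\comp(A)$ is the number of connected components of $A$, not counting isolated vertices.

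\begin{defin}
A rank function $r$ is \emph{additive} if there are integers $y_j$, for $j\in V(\lambda)$, such that
\[y_0=0\qquad\text{and}\qquad r(i,j)=y_{i^*}+y_j\quad\text{for all }(i,j)\in\lambda.\]
\end{defin}
The $y_j$ are determined by $r$. Since $y_{i^*}=r(i,0)$, this agrees with the definition in Section~\ref{sec:intro}.

\begin{defin}
An $r$-balanced filling $B$ is \emph{semistandard} if $B^{-1}(t)$ is a forest for every $t$. We write $\SBS(\lambda,r)$ for the set of these fillings and put $\comp(B)=\sum_t\comp(B^{-1}(t))$.
\end{defin}

\begin{ex}\label{ex:ranks}
The function $\rk$ of \cite{GGG} is the additive rank function with $y_{i^*}=\lambda_i-d+i$ and $y_j=-j$ for $j\ge0$. By \eqref{eq:hooks}, $h$ is additive too. For $\lambda=(4,2)$ we display these two functions and a third additive one:
\[\ytableausetup{boxsize=1.3em}
\rk=\begin{ytableau}5&3&2&1\\ \none&2&1\end{ytableau}\qquad
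h=\begin{ytableau}6&4&3&1\\ \none&2&1\end{ytableau}\qquad
r=\begin{ytableau}4&2&1&1\\ \none&2&1\end{ytableau}\]
Given a standard tableau of any shifted shape, move the first entry of each row to column $0$, sliding the intervening entries left. Each entry in a nonnegative column is now the smallest in its extended hook, and every other entry is the second smallest. This is an injection $\SYT(\lambda)\to\BS(\lambda,h)$, and it is a bijection by Theorem~\ref{thm:main}.
\end{ex}

\begin{remark}
Additivity cannot be dropped from Theorem~\ref{thm:main}. Let $\lambda=(3,2)$ and let $r$ have rows $(4,3,1)$ and $(1,1)$. Then $B\in\BS(\lambda,r)$ exactly when $\{B(1,1),B(2,0)\}=\{4,5\}$, $B(1,-1)=3$ and $\{B(1,0),B(2,1)\}=\{1,2\}$. This gives four tableaux, while $f^\lambda=2$. On the other hand, additivity is not necessary: the constant function $r=1$ gives the standard tableaux with their entries reversed.
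\end{remark}

\begin{prop}\label{prop:count}
Let $g_i=\lambda_{i-1}-\lambda_i$ and $l_i=\#\{k\ge i:\lambda_k+k=\lambda_i+i\}$. The number of additive rank functions on $\lambda\ne\emptyset$ is
\[\lambda_d!\,\prod_{i=2}^d(g_i-1)!\,(g_i+l_i)\ \ge\ 3^{(\lambda_1-1)/2}.\]
\end{prop}
\begin{proof}
The values in the negative columns are determined by column $0$, and they lie in the required range by \eqref{eq:hooks}. So we consider only columns $j\ge0$, and choose the rows from the bottom up. There are $\lambda_d!$ choices for row $d$.

Once row $i$ is chosen, put $a_i=\min_j(r(i,j)-1)$ and $b_i=\min_j(h(i,j)-r(i,j))$. In the columns that meet row $i$ we have $h(i-1,j)=h(i,j)+g_i$. We must take $r(i-1,j)=r(i,j)+t$ there, for a single integer $t$ with $-a_i\le t\le b_i+g_i$. The other $g_i-1$ boxes of row $i-1$ have hook lengths $g_i-1,\ldots,1$, and their ranks are free. This gives $(g_i-1)!\,(g_i+a_i+b_i+1)$ choices.

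If $l_i=1$, then row $i$ ends in a box of hook length $1$, so $a_i=b_i=0$. Otherwise $g_{i+1}=1$ and $a_i+b_i=a_{i+1}+b_{i+1}+1$. Hence $a_i+b_i+1=l_i$, which proves the formula. The bound follows from $(g-1)!\,(g+1)\ge3^{g/2}$ and $g!\ge3^{(g-1)/2}$ for $g\ge1$.
\end{proof}

It is convenient to test the balanced condition on subsets, in the spirit of the initial sections of \cite{V2}. Call $A\subseteq\lambda$ \emph{closed} (for $r$) if every box $c$ satisfies
\begin{equation}\label{eq:closed}
c\in A\iff|\tH(c)\cap A|\ge r(c).
\end{equation}

\begin{lemma}\label{lem:closed}
A filling $B$ is $r$-balanced if and only if $A_t=\{c:B(c)\ge t\}$ is closed for every $t$.
\end{lemma}
\begin{proof}
The $r(c)$-th largest entry of $\tH(c)$ is at least $t$ exactly when $|\tH(c)\cap A_t|\ge r(c)$.
\end{proof}

\subsection{Signed permutations and inversion graphs}
We refer to \cite{BB} for background. Let $W_n$ be the group of bijections $w:\Z\to\Z$ that satisfy $w(-a)=-w(a)$ and fix all $a>n$, and let $W=\bigcup_nW_n$. The simple reflections are $s_0=(-1,1)$ and $s_i=(i,i+1)(-i,-i-1)$ for $i\ge1$. In examples we list $w(1)w(2)\cdots w(n)$ and write $\bar a$ for $-a$.

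With $e_{-a}=-e_a$ and $e_0=0$, each positive root of type $B$ equals $e_a+e_b$ for a unique two-element set $\{a,b\}\subset\Z$ with $a+b>0$. The inversion set of $w$ is therefore a simple graph on $\Z$, with $\ell(w)$ edges:
\[\Inv(w)=\bigl\{\{a,b\}: a\ne b,\ a+b>0,\ w^{-1}(a)+w^{-1}(b)<0\bigr\}.\]
We use the following standard facts. The set $\Inv(w)$ determines $w$. We have $\Inv(g)\subseteq\Inv(w)$ if and only if $\ell(w)=\ell(g)+\ell(g^{-1}w)$, and in that case
\begin{equation}\label{eq:cocycle}
\Inv(w)=\Inv(g)\sqcup g\bigl(\Inv(g^{-1}w)\bigr).
\end{equation}
Let $\ro(w)$ be the set of \emph{reflection orders} of $w$, that is, the orderings of $\Inv(w)$ whose initial segments are all inversion sets. Taking the inversion sets of the prefixes of a word is a bijection from the set $\Red(w)$ of reduced words to $\ro(w)$.

We say that $a$ \emph{passes} $b$ in $w$ if $a>b$ and $w^{-1}(a)<w^{-1}(b)$. Let $\delta_w(a)$ be the number of integers that $a$ passes, and call $a$ \emph{active} if $\delta_w(a)>0$. As for any permutation,
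\begin{equation}\label{eq:position}
w^{-1}(a)=a-\delta_w(a)+\#\{b:b\text{ passes }a\text{ in }w\}.
\end{equation}
The next lemma is immediate from the definition of $\Inv(w)$.

\begin{lemma}\label{lem:pass}
For $b\ne-a$, the integer $a$ passes $b$ if and only if $\{a,-b\}\in\Inv(w)$. For $a\neq0$, it passes $-a$ if and only if $\{a,0\}\in\Inv(w)$. Thus $\delta_w(a)$ is the number of edges at $a$, with $\{a,0\}$ counted twice if $a\ne0$.
\end{lemma}

\subsection{Type C Stanley symmetric functions and Schur \texorpdfstring{$Q$}{Q}-functions}
The \emph{nilCoxeter algebra} $R_n$ has a $\mathbb{Q}$-basis $\{u_w:w\in W_n\}$. The product $u_vu_w$ is $u_{vw}$ if $\ell(vw)=\ell(v)+\ell(w)$, and is $0$ otherwise. Write $u_i=u_{s_i}$ and define
\begin{equation}\label{eq:C}
C_1(x)=1+2xu_0,\qquad C_{n+1}(x)=(1+xu_n)\,C_n(x)\,(1+xu_n).
\end{equation}
Since $u_i^2=0$, we have $C_n(x)C_n(-x)=1$.

\begin{theorem}[{\cite[\S4]{FK}}]\label{thm:FK}
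For commuting variables $x$ and $t$, $C_n(x)C_n(t)=C_n(t)C_n(x)$.
\end{theorem}

Let $X$ be a finite set of variables and put $C_n(X)=\prod_{x\in X}C_n(x)$. The \emph{type $C$ Stanley symmetric function} $F_w(X)$ of \cite{BH,FK,Lam} is the coefficient of $u_w$ in $C_n(X)$, for any $n$ with $w\in W_n$. If $N=\ell(w)$, the coefficient of $x_1\cdots x_N$ in $F_w$ is $2^N|\Red(w)|$.

Let $Q(z)=\sum_kQ_k(X)z^k=\prod_{x\in X}\frac{1+xz}{1-xz}$. By \cite[III.8]{Mac}, the \emph{Schur $Q$-function} $Q_\lambda(X)$ is the coefficient of $z_1^{\lambda_1}\cdots z_d^{\lambda_d}$ in
\[\prod_iQ(z_i)\prod_{i<j}\frac{1-z_j/z_i}{1+z_j/z_i},\]
and for $N=|\lambda|$ the coefficient of $x_1\cdots x_N$ in $Q_\lambda$ is $2^Nf^\lambda$. The factors of the second product with $i=1$ have the effect of adjoining the variable $-1/z_1$ to $X$ in $Q(z_2),\ldots,Q(z_d)$. For $\mu=(\lambda_2,\ldots,\lambda_d)$ this gives the familiar vertex operator recurrence (cf.\ \cite{Jing})
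\begin{equation}\label{eq:Qrec}
Q_\lambda(X)=\sum_{k\ge0}Q_{\lambda_1+k}(X)\,[t^k]\,Q_\mu(X,-t),
\end{equation}
where $[t^k]$ extracts the coefficient of $t^k$.

\section{Bijection between \texorpdfstring{$\BS(\lambda,r)$}{BS} and \texorpdfstring{$\Red(w^{\lambda,r})$}{Red} via reflection orders}\label{sec:reflection}
For $p\ge1$, let $\iota_p:\Z\to\Z\setminus\{\pm p\}$ be the increasing bijection that fixes $0$. Given $g\in W$ and $L\in\Z$, apply $\iota_p$ to each term of the sequence $\ldots,g(-1),g(0),g(1),\ldots$. Then insert $-p$ between the terms with indices $L$ and $L+1$, and insert $p$ in the mirror position. The result is the two-sided one-line notation of a signed permutation, which we denote $g\langle p,L\rangle$. For fixed $p$, every element of $W$ arises from a unique pair $(g,L)$. With $p$ understood, set
\[J(g,L)=\{a>-p:g^{-1}(a)\le L\},\qquad K(g,L)=\{a\le-p:g^{-1}(a)>L\}.\]

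\begin{defin}
A pair $(p,q)$ of positive integers is \emph{admissible} for $v\in W$ if $K(v,q-1)$ is empty and $J(v,q-1)$ contains every active integer of $v$.
\end{defin}

Now fix an additive rank function $r$ on $\lambda$. We define $w^{\lambda,r}\in W$ and an injection $\omega:V(\lambda)\to\Z$ with $\omega(0)=0$ by recursion on $d$. For $\lambda=\emptyset$, take the identity permutation.

For $d\ge1$, let $\mu$ consist of rows $2,\ldots,d$ of $\lambda$. Deleting the first row does not change the column index, the edge or the extended hook of any remaining box. So $r$ restricts to an additive rank function on $\mu$, with the same $y_j$. Let $v=w^{\mu,r}$, and let $\psi:V(\mu)\to\Z$ be its injection. The columns of the first row form the set $U=V(\lambda)\setminus\{-d\}$, which has $\lambda_1$ elements and contains $V(\mu)$ as an initial interval. Extend $\psi$ to an injection on $U$, in increasing order of $j$, by requiring
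\begin{equation}\label{eq:psi}
\psi(j)-\#\{k\in U:k<j,\ \psi(k)<\psi(j)\}=y_j.
\end{equation}
There is exactly one way to do this, because $t\mapsto t-\#\{a\in Y:a<t\}$ is a bijection $\Z\setminus Y\to\Z$ for every finite set $Y\subset\Z$. Finally, put $p=r(1,0)$ and $q=\lambda_1+1-p$. Both are positive, and we define
\begin{equation}\label{eq:w}
w^{\lambda,r}=v\langle p,q-1\rangle,\qquad\omega(-d)=p,\qquad\omega(j)=\iota_p(\psi(j))\quad(j\in U).
\end{equation}
The map $\omega$ labels the box $(i,j)$ by the root $e_{\omega(i^*)}+e_{\omega(j)}$.

\begin{ex}\label{ex:w}
For the third function in Example~\ref{ex:ranks} we have $(y_{-2},\ldots,y_2)=(2,2,0,-1,-1)$. The second row has $(p,q)=(2,1)$ and gives $v=\bar21$. The first row has $(p,q)=(2,3)$ and gives $w^{\lambda,r}=\bar31\bar2$. The values of $\omega$ are $2,3,0,-1,1$, so the labeling is
\[\ytableausetup{boxsize=3em}
\begin{ytableau}e_3{+}e_2&e_2&e_2{-}e_1&e_2{+}e_1\\ \none&e_3&e_3{-}e_1\end{ytableau}\]
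\end{ex}

\begin{prop}\label{prop:structure}
Let $r$ be an additive rank function on $\lambda$.
\begin{enumerate}
\item The map $\omega$ sends the edges of $\lambda$ bijectively onto $\Inv(w^{\lambda,r})$.
\item A set $A\subseteq\lambda$ is closed if and only if $\omega(A)$ is an inversion set.
\item If $d\ge1$, the pair $(p,q)$ in \eqref{eq:w} is admissible for $v$.
\end{enumerate}
\end{prop}
The proof uses three lemmas.

\begin{lemma}\label{lem:insert}
Let $g\in W$ and $L\in\Z$, and write $J=J(g,L)$ and $K=K(g,L)$.
\begin{enumerate}
\item $\Inv(g\langle p,L\rangle)=\iota_p(\Inv(g))\sqcup\{\{p,\iota_p(a)\}:a\in J\}\sqcup\{\{-p,-\iota_p(a)\}:a\in K\}$.
\item $|J|-|K|=p+L$.
\item If $K\ne\emptyset$, then every element of $J$ is active in $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $g\langle p,L\rangle$, the integer $\iota_p(a)$ passes $\iota_p(b)$ exactly when $a$ passes $b$ in $g$. It passes $-p$ exactly when $a\in J$, and is passed by $-p$ exactly when $a\in K$. So (1) follows from Lemma~\ref{lem:pass}.

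For large $n$, the interval $[-n,n]$ contains $n+p$ integers $a>-p$, and $n-L$ integers with $g^{-1}(a)>L$. The difference of these two counts is $|J|-|K|$, which proves (2). For (3), note that every element of $J$ passes every element of $K$.
\end{proof}

\begin{lemma}\label{lem:states}
Let $(p,q)$ be admissible for $v$, and let $J=J(v,q-1)$. For $E\subseteq\Inv(v)$ and $I\subseteq J$, the set $\iota_p(E)\cup\{\{p,\iota_p(a)\}:a\in I\}$ is an inversion set if and only if there is $g\in W$ with
\[E=\Inv(g)\qquad\text{and}\qquad I=\{a\in J:g^{-1}(a)\le|I|-p\}.\]
\end{lemma}
\begin{proof}
Suppose that the set equals $\Inv(g\langle p,L\rangle)$. By Lemma~\ref{lem:insert}(1), we have $E=\Inv(g)$, $I=J(g,L)$ and $K(g,L)=\emptyset$. By Lemma~\ref{lem:insert}(2), $L=|I|-p$. Since $I\subseteq J$ and all elements of $J$ exceed $-p$, the formula for $I$ follows.

Conversely, let $g$ be as stated and put $L=|I|-p$. Then $I\subseteq J(g,L)$, and $|J(g,L)\setminus I|=|K(g,L)|$ by Lemma~\ref{lem:insert}(2). Suppose that $a\in J(g,L)\setminus I$. By Lemma~\ref{lem:insert}(3), $a$ is active in $g$, hence in $v$. So $a\in J$, and the formula for $I$ gives $a\in I$, a contradiction. Therefore $J(g,L)=I$ and $K(g,L)=\emptyset$, and the set is $\Inv(g\langle p,L\rangle)$.
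\end{proof}

\begin{lemma}\label{lem:code}
Let $\pi:U\to\Z$ be injective and let $L\in\Z$. Then $\{j\in U:\pi(j)\le L\}$ is the unique set $I\subseteq U$ such that, for all $j\in U$,
\[j\in I\iff\pi(j)-\#\{k<j:\pi(k)<\pi(j)\}\le L-\#\{k<j:k\in I\}.\]
\end{lemma}
\begin{proof}
The condition decides whether $j\in I$ from the smaller elements of $I$, so there is at most one such set. Fix $j$ and let $\varphi(t)=t-\#\{k<j:\pi(k)\le t\}$. For the proposed set, the inequality reads $\varphi(\pi(j))\le\varphi(L)$. The function $\varphi$ is weakly increasing and $\varphi(\pi(j)-1)<\varphi(\pi(j))$. So the inequality is equivalent to $\pi(j)\le L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
We use induction on $d$, and prove two further statements along the way.
\begin{enumerate}\setcounter{enumi}{3}
\item For $j\in V(\lambda)$, we have $y_j=\omega(j)-\#\{k\in V(\lambda):k<j,\ \omega(k)<\omega(j)\}$.
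\item For $k<j$ in $V(\lambda)$, the integer $\omega(j)$ does not pass $\omega(k)$ in $w^{\lambda,r}$.
\end{enumerate}
The case $d=0$ is trivial. Let $d\ge1$. From now on, $j$ and $k$ range over $U$. By (4) for $\mu$ and by construction, \eqref{eq:psi} holds on all of $U$. By (1) for $\mu$, every active integer of $v$ lies in $\psi(V(\mu))$. Together with (5) for $\mu$, this shows that
\begin{equation}\label{eq:nopass}
\psi(j)\text{ does not pass }\psi(k)\text{ in }v\text{ when }k<j.
\end{equation}

\emph{Step 1: two counting formulas.} Let $A'\subseteq\mu$ satisfy $\psi(A')=\Inv(g)$, and put $\pi(j)=g^{-1}(\psi(j))$. By Lemma~\ref{lem:pass}, if $a$ passes $b$ in $g$, then it does so in $v$. An integer that passes $\psi(j)$ in $g$ is therefore of the form $\psi(k)$, and $k<j$ by \eqref{eq:nopass}. Also by \eqref{eq:nopass}, if $k<j$ and $\psi(k)<\psi(j)$, then $\pi(k)<\pi(j)$. Hence
\[\#\{k<j:\pi(k)<\pi(j)\}=\#\{k<j:\psi(k)<\psi(j)\}+\#\{b:b\text{ passes }\psi(j)\text{ in }g\}.\]
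Subtracting this from \eqref{eq:position} and using \eqref{eq:psi}, we obtain
\begin{equation}\label{eq:code}
\pi(j)-\#\{k<j:\pi(k)<\pi(j)\}=y_j-\delta_g(\psi(j)).
\end{equation}
The part of $\tH(1,j)$ below the first row consists of the edges of $\mu$ at the vertex $j$, with $\{j,0\}$ counted twice if $j<0$. There is no edge $\{j,0\}$ with $j>0$. So for $I\subseteq U$ and $A=A'\cup\{(1,k):k\in I\}$, Lemma~\ref{lem:pass} gives
\begin{equation}\label{eq:hookcount}
|\tH(1,j)\cap A|=\#\{k\in I:k\ge j\}+\delta_g(\psi(j)).
\end{equation}

\emph{Step 2: statement (3).} We have $r(1,j)=p+y_j$. The bound $r(1,j)\ge1$ and \eqref{eq:psi} give $\psi(j)\ge y_j>-p$. Next apply Step 1 with $A=\lambda$ and $g=v$. The bound $r(1,j)\le|\tH(1,j)|$ gives
\[v^{-1}(\psi(j))\le\#\{k:k<j\}+y_j-\delta_v(\psi(j))\le\#\{k:k<j\}+\#\{k:k\ge j\}-p=q-1.\]
Thus $\psi(U)\subseteq J(v,q-1)$. By Lemma~\ref{lem:insert}(2), $|J(v,q-1)|=|U|+|K(v,q-1)|$. If $K(v,q-1)$ were nonempty, Lemma~\ref{lem:insert}(3) would produce an active integer outside $\psi(U)$, which is impossible. So $K(v,q-1)=\emptyset$ and $J(v,q-1)=\psi(U)$. This proves (3).

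\emph{Step 3: statements (1), (4) and (5).} Statement (1) follows from Step 2 and Lemma~\ref{lem:insert}(1). Statement (4) at the vertex $-d$ says that $y_{-d}=p$. At $j\in U$ it follows from \eqref{eq:psi}: since $\psi(j)>-p$, the difference $\omega(j)-\psi(j)$ is $1$ if $\omega(-d)<\omega(j)$, and is $0$ otherwise. No edge of $\Inv(w^{\lambda,r})$ contains $-p$, so nothing passes $\omega(-d)=p$. With \eqref{eq:nopass}, this proves (5).

\emph{Step 4: statement (2).} Write $A=A'\cup\{(1,k):k\in I\}$ with $A'\subseteq\mu$. By induction, \eqref{eq:closed} holds at all boxes of $\mu$ if and only if $\psi(A')=\Inv(g)$ for some $g$. Assume this, and put $L=|I|-p$. By \eqref{eq:hookcount} and \eqref{eq:code}, the inequality $|\tH(1,j)\cap A|\ge p+y_j$ is the inequality in Lemma~\ref{lem:code}. So \eqref{eq:closed} holds throughout the first row if and only if $I=\{j:g^{-1}(\psi(j))\le|I|-p\}$. By Lemma~\ref{lem:states}, these conditions on $A'$ and $I$ say exactly that $\omega(A)$ is an inversion set.
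\end{proof}

Lemma~\ref{lem:closed} and Proposition~\ref{prop:structure} together give the first two arrows of our chain.

\begin{cor}\label{cor:BSRed}
Listing the labels of the boxes in decreasing order of their entries is a bijection $\BS(\lambda,r)\to\ro(w^{\lambda,r})$. It induces a bijection $\BS(\lambda,r)\to\Red(w^{\lambda,r})$.
\end{cor}

We close this section by identifying the permutations that occur; this is not used later. By \cite{AF}, a signed permutation is \emph{vexillary} if and only if its two-sided one-line notation avoids $2143$. Equivalently, the sets $P(a)=\{b:a\text{ passes }b\}$ are totally ordered by inclusion. These are the type $B$ vexillary elements of \cite{BL}.

\begin{prop}\label{prop:vex}
A signed permutation is vexillary if and only if it equals $w^{\lambda,r}$ for some $\lambda$ and some additive rank function $r$.
\end{prop}
\begin{proof}
In $w^{\lambda,r}$, each set $-P(a)$ is the image under $\omega$ of an initial interval of $V(\lambda)$, by Lemma~\ref{lem:pass} and Proposition~\ref{prop:structure}(1). So these sets are nested.

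Conversely, let $w\ne\mathrm{id}$ be vexillary and choose $p$ with $P(p)$ largest. If $a$ passes $b$, then $-b$ passes $-a$, so $p$ passes $-a$, so $a$ passes $-p$. In particular $p$ passes $-p$, and $-p$ is not active. Hence $p$ and $q=w^{-1}(-p)$ are positive, and $w=v\langle p,q-1\rangle$ with $v$ vexillary and $(p,q)$ admissible. By induction on length, $v=w^{\mu,r'}$, and its injection $\psi$ maps $V(\mu)$ into $J=J(v,q-1)$. Thus $\lambda=(|J|,\mu_1,\mu_2,\ldots)$ is strict.

Extend $\psi$ to any bijection $U\to J$, define $y_j$ by \eqref{eq:psi}, and extend $r'$ to $r$ by $r(1,j)=p+y_j$. All values of $\psi$ exceed $-p$, so $r(1,j)\ge1$. Step 1 above applies with $g=v$, since it does not use the bounds on $r(1,j)$. All values of $\pi$ are at most $q-1$, so the left side of \eqref{eq:code} is at most $q-1-\#\{k\in U:k<j\}$. By \eqref{eq:hookcount}, this says that $r(1,j)\le|\tH(1,j)|$. So $r$ is an additive rank function, and $w=w^{\lambda,r}$.
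\end{proof}

\section{Bijection between \texorpdfstring{$\SYT(\lambda)$}{SYT} and \texorpdfstring{$\Red(w^{\lambda,r})$}{Red} via Stanley symmetric functions}\label{sec:row}
\subsection{Adding a row}
The next proposition shows that an admissible pair acts on Stanley symmetric functions by the operator in \eqref{eq:Qrec}. The result depends on $p$ and $q$ only through their sum. This is the reason that the count in Theorem~\ref{thm:main} is independent of $r$.

\begin{prop}\label{prop:row}
Let $(p,q)$ be admissible for $v\in W$. Put $w=v\langle p,q-1\rangle$ and $m=p+q-1$. Then
\[F_w(X)=\sum_{k\ge0}Q_{m+k}(X)\,[t^k]\,F_v(X,-t).\]
\end{prop}

Choose $n\ge\max(p,q)$ with $v\in W_n$. We abbreviate $R=R_n$, $R'=R_{n+1}$, $C=C_n$ and $C'=C_{n+1}$. Let $S=u_0+\cdots+u_{n-1}$ and $S'=S+u_n$. The coefficient of $x$ in $C(x)$ is $2S$, so $S$ commutes with $C(x)$ by Theorem~\ref{thm:FK}. Likewise $S'$ commutes with $C'(x)$. Define elements of $R'$ by
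\[z_0=z_0^*=1,\qquad z_{k+1}=z_kS'-Sz_k,\qquad z^*_{k+1}=S'z^*_k-z^*_kS.\]

\begin{lemma}\label{lem:shift}
For $k\ge0$, we have $z_kC'(X)=\sum_{l\ge0}Q_l(X)\,C(X)\,z_{k+l}$.
\end{lemma}
\begin{proof}
Consider the linear operators
\[\Delta(z)=zS'-Sz,\qquad\mathcal L_x(z)=C(x)z,\qquad\mathcal R_x(z)=zC'(x)\qquad(x\in X)\]
on $R'[X]$. They all commute, and $\Delta$ is nilpotent because it raises length. We have $\Delta(C'(x))=u_nC'(x)$ and $\Delta(C(x))=C(x)u_n$. So the identity $(1-xu_n)C'(x)=C(x)(1+xu_n)$, which follows from \eqref{eq:C}, becomes
\[\mathcal R_x(1)=\frac{1+x\Delta}{1-x\Delta}\,\mathcal L_x(1).\]
Since the operators commute, we may make this substitution for one variable at a time:
\[z_kC'(X)=\Delta^k\Bigl(\prod_{x\in X}\mathcal R_x\Bigr)(1)=\Bigl(\prod_{x\in X}\mathcal L_x\Bigr)\Delta^k\Bigl(\prod_{x\in X}\frac{1+x\Delta}{1-x\Delta}\Bigr)(1).\]
The last product is $\sum_lQ_l(X)\Delta^l$, and $\Delta^{k+l}(1)=z_{k+l}$.
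\end{proof}

Let $\rho=s_n\cdots s_1s_0s_1\cdots s_n$, which changes the sign of $n+1$. It commutes with $W_n$, and $\ell(g\rho)=\ell(g)+2n+1$ for $g\in W_n$. Let $\tau:R'\to R$ be the linear map that sends $u_{g\rho}$ to $u_g$ for $g\in W_n$, and sends all other basis elements to $0$. Then $\tau$ commutes with left and right multiplication by $R$.

\begin{lemma}\label{lem:trace}
For $i,k\ge0$, we have $\tau(z_kz_i^*)=[t^{k+i-2n-1}]\,C(-t)$.
\end{lemma}
\begin{proof}
The polynomial $C'(t)$ has top term $2t^{2n+1}u_\rho$, and its other terms involve shorter elements. So $\tau(C'(t))=2t^{2n+1}$. Lemma~\ref{lem:shift} in one variable gives $C'(t)=C(t)(1+2\sum_{l\ge1}t^lz_l)$. Applying $\tau$ and using $\tau(1)=0$, we get
\[\sum_{l\ge0}t^l\tau(z_l)=t^{2n+1}C(t)^{-1}=t^{2n+1}C(-t).\]
This is the case $i=0$. If the lemma holds for some $i$ and all $k$, then $\tau(z_kz_i^*)$ commutes with $S$. Hence
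\[\tau(z_kz^*_{i+1})=\tau(z_kS'z_i^*)-\tau(z_kz_i^*)S=\tau(z_kS'z_i^*)-S\tau(z_kz_i^*)=\tau(z_{k+1}z_i^*),\]
and the lemma holds for $i+1$.
\end{proof}

\begin{lemma}\label{lem:leading}
We have
\[z_{n+1-p}-u_nu_{n-1}\cdots u_p\in\sum_{a=p}^{n-1}u_aR',\qquad z^*_{n+1-q}-u_qu_{q+1}\cdots u_n\in\sum_{a=q}^{n-1}R'u_a.\]
\end{lemma}
\begin{proof}
Write $z_{k+1}=z_ku_n+(z_kS-Sz_k)$. By induction on $k\le n$, the element $z_k$ is homogeneous of degree $k$ in $u_{n+1-k},\ldots,u_n$, because these generators commute with $u_a$ for $a<n-k$. So $z_{n+1-p}$ is a combination of the $u_g$ with $g\in\langle s_p,\ldots,s_n\rangle$ of length $n+1-p$. The only such $g$ with no left descent among $s_p,\ldots,s_{n-1}$ is $g_0=s_ns_{n-1}\cdots s_p$.

Modulo the right ideal $\sum_{a<n}u_aR'$ we have $z_k\equiv(S')^k$. The element $g_0$ has a single reduced word, which starts with $n$, so its coefficient is $1$. This proves the first claim. The second follows by applying the anti-automorphism $u_g\mapsto u_{g^{-1}}$, with $q$ in place of $p$.
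\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:row}]
The element $\sigma_p=s_ps_{p+1}\cdots s_n$ sends $n+1$ to $p$ and agrees with $\iota_p$ on $[-n,n]$. Since $w(q)=-p$ and $w\iota_q=\iota_pv$, we have $\sigma_p^{-1}w\sigma_q=v\rho$. By Lemma~\ref{lem:insert}, $\ell(w)=\ell(v)+m$. The lengths in this product therefore add, because
\begin{equation}\label{eq:lengths}
(n+1-p)+m+(n+1-q)=2n+1.
\end{equation}
It follows that $F_w(X)$ is the coefficient of $u_v$ in $\tau(u_n\cdots u_p\,C'(X)\,u_q\cdots u_n)$.

Let $a\ge1$. If $s_a$ is a left descent of $v$, then $-a$ passes $-a-1$, and admissibility gives $a<p$. If $s_a$ is a right descent of $v$, then $v(a)$ passes $v(a+1)$, and admissibility gives $a<q$. So $u_v$ does not occur in any element of $u_aR$ with $p\le a<n$, or of $Ru_a$ with $q\le a<n$. By Lemma~\ref{lem:leading}, $F_w(X)$ is then also the coefficient of $u_v$ in
\[\tau\bigl(z_{n+1-p}\,C'(X)\,z^*_{n+1-q}\bigr)=\sum_{l\ge0}Q_l(X)\,C(X)\,[t^{l-m}]\,C(-t).\]
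This equality uses Lemmas~\ref{lem:shift} and~\ref{lem:trace} and \eqref{eq:lengths}. The coefficient of $u_v$ in $C(X)C(-t)$ is $F_v(X,-t)$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Induction on $d$, using Proposition~\ref{prop:structure}(3), Proposition~\ref{prop:row} and \eqref{eq:Qrec}, gives the next corollary. In view of Proposition~\ref{prop:vex}, it is a form of the evaluation in \cite{BL,AF}.

\begin{cor}\label{cor:FQ}
For every additive rank function $r$ on $\lambda$, we have $F_{w^{\lambda,r}}=Q_\lambda$.
\end{cor}

Comparing coefficients of $x_1\cdots x_{|\lambda|}$ and using Corollary~\ref{cor:BSRed}, we already obtain $|\BS(\lambda,r)|=f^\lambda$. To get a bijection we quote the following result. Here $\SDT(w)$ is the set of insertion tableaux of the reduced words of $w$ under Kra\'skiewicz's insertion; the algorithm is recalled in \cite[\S4.1]{GGG}.

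\begin{theorem}[{\cite[Theorem 5.2]{K89}, \cite[Theorem 3.12]{Lam}}]\label{thm:K}
Kra\'skiewicz's insertion $\mathbf a\mapsto(\mathsf P(\mathbf a),\mathsf Q(\mathbf a))$ is a bijection from $\Red(w)$ to the set of pairs $(\mathsf P,\mathsf Q)$ with $\mathsf P\in\SDT(w)$ and $\mathsf Q\in\SYT(\sh(\mathsf P))$. Moreover, $F_w=\sum_{\mathsf P\in\SDT(w)}Q_{\sh(\mathsf P)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Schur $Q$-functions are linearly independent. By Corollary~\ref{cor:FQ} and Theorem~\ref{thm:K}, $\SDT(w^{\lambda,r})$ therefore consists of one tableau, of shape $\lambda$. So $\mathbf a\mapsto\mathsf Q(\mathbf a)$ is a bijection $\Red(w^{\lambda,r})\to\SYT(\lambda)$. Compose it with the bijection of Corollary~\ref{cor:BSRed}.
\end{proof}

\section{The semistandard case}\label{sec:semi}
\subsection{Inversion graphs that are forests}
We first read the one-variable function $F_v(x)$ from the graph $\Inv(v)$. Powers of $2$ that count components are familiar from border strips \cite[III.8]{Mac} and from supports of reduced words \cite{LSS}. We need a version that depends only on the graph, so that it can be carried over to the boxes of $\lambda$.

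\begin{prop}\label{prop:forest}
For every $v\in W$,
\[F_v(x)=\begin{cases}2^{\comp(\Inv(v))}x^{\ell(v)}&\text{if }\Inv(v)\text{ is a forest},\\0&\text{otherwise}.\end{cases}\]
\end{prop}
\begin{proof}
The claim holds on $W_1$. Assume it on $W_n$, put $n'=n+1$, and let $v\in W_{n'}$. We have
\[C_{n'}(x)=C_n(x)+x\,u_nC_n(x)+x\,C_n(x)u_n+x^2u_nC_n(x)u_n.\]
The element $u_v$ can occur in the first term only if $v(n')=n'$, in the second only if $v(n')=n$, and in the third only if $v(n)=n'$. It can occur in the fourth only if $v(n)=n$ and $v(n')\ne n'$, since $u_nu_gu_n=0$ when $g\in W_n$ fixes $n$.

\emph{Case 1}: $v(n')=n'$. Then $v\in W_n$, and the inductive hypothesis applies.

\emph{Case 2}: $v(n')=n$ or $v(n)=n'$. The product defining $C_{n'}(x)$ is palindromic, and $a\mapsto-v^{-1}(a)$ is an isomorphism $\Inv(v)\to\Inv(v^{-1})$. So we may replace $v$ by $v^{-1}$ if necessary, and assume that $v=s_ng$ with $g\in W_n$. By \eqref{eq:cocycle},
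\[\Inv(v)=\{\{n',-n\}\}\sqcup s_n(\Inv(g)).\]
This graph is isomorphic to $\Inv(g)$ with a pendant edge added at $n$. The vertex $n$ is isolated in $\Inv(g)$ exactly when $g(n)=n$. In that case there is one more component, and $v=s_ng=gs_n$ gives $F_v(x)=2xF_g(x)$. Otherwise the number of components is unchanged and $v(n)\ne n'$, so $F_v(x)=xF_g(x)$.

\emph{Case 3}: $v(n)=n$ and $v(n')\ne n'$. Let $g=s_nvs_n\in W_n$. The edges of $\Inv(v)$ that avoid $\pm n$ form $s_n(\Inv(g))$. The remaining edges are $\{n,-v(n')\}$ and $\{-n,n'\}$, so $n$ and $-n$ are leaves. Since $n'$ passes $v(n')$, Lemma~\ref{lem:pass} shows that neither $n'$ nor $-v(n')$ is isolated in $s_n(\Inv(g))$. So the two extra edges create no cycle and no component. Also $\ell(v)=\ell(g)+2$, which gives $F_v(x)=x^2F_g(x)$.

\emph{Case 4}: $v(n)<n$ and $v(n')<n$. Here $F_v(x)=0$, and we must find a cycle. Each of $n,n'$ passes each of $v(n),v(n')$. Put $Y=\{n,n'\}$ and $Y'=\{-v(n),-v(n')\}$. By Lemma~\ref{lem:pass}, any two distinct vertices $a\in Y$ and $b\in Y'$ are adjacent, and every vertex of $Y\cap Y'$ is adjacent to $0$. If $|Y\cap Y'|=0$, we get a $4$-cycle. If $|Y\cap Y'|=1$, we get a triangle on $Y\cup Y'$. If $Y=Y'$, we get a triangle on $\{0,n,n'\}$.
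\end{proof}

Proposition~\ref{prop:forest} expresses $F_w(X)$, for every signed permutation $w$, as a weighted sum over chains of inversion sets whose successive differences are forests. Viard \cite[\S1]{V2} suggested looking for a description of this kind.

\subsection{Proof of Theorem~\ref{thm:semi}}
\begin{proof}
Put $w=w^{\lambda,r}$. It suffices to treat fillings with entries at most $k$, for each $k$. Such a filling $B$ is the same as a chain $\emptyset=A_{k+1}\subseteq A_k\subseteq\cdots\subseteq A_1=\lambda$, where $A_t=\{c:B(c)\ge t\}$. By Lemma~\ref{lem:closed} and Proposition~\ref{prop:structure}, $B$ is $r$-balanced if and only if $\omega(A_t)=\Inv(g_t)$ for some $g_{k+1},\ldots,g_1\in W$.

Setting $v_t=g_{t+1}^{-1}g_t$ identifies the $r$-balanced fillings with the factorizations $w=v_k\cdots v_1$ in which lengths add. By \eqref{eq:cocycle}, the graph $B^{-1}(t)=A_t\setminus A_{t+1}$ is isomorphic to $\Inv(v_t)$, up to isolated vertices. By Proposition~\ref{prop:forest}, the product $\prod_tF_{v_t}(x_t)$ equals $2^{\comp(B)}\prod_cx_{B(c)}$ if $B$ is semistandard, and is $0$ otherwise. The sum of these products over all factorizations is the coefficient of $u_w$ in $C_n(x_k)\cdots C_n(x_1)$, for $n$ large. By Theorem~\ref{thm:FK} and Corollary~\ref{cor:FQ}, this coefficient is $Q_\lambda(x_1,\ldots,x_k)$.
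\end{proof}

\begin{ex}
We continue Example~\ref{ex:w}, where $\lambda=(4,2)$ and $w^{\lambda,r}=\bar31\bar2$. The bijection of Theorem~\ref{thm:main} is as follows.
\begin{center}
\ytableausetup{boxsize=1.2em,centertableaux}
\begin{tabular}{c|c|c}
$B\in\BS(\lambda,r)$&reduced word $\mathbf a$&$\mathsf Q(\mathbf a)\in\SYT(\lambda)$\\[1ex]
\ytableaushort{3564,\none12}&$101210$&\ytableaushort{1234,\none56}\\[3ex]
\ytableaushort{3562,\none14}&$102120$&\ytableaushort{1235,\none46}\\[3ex]
\ytableaushort{3561,\none24}&$102102$&\ytableaushort{1236,\none45}\\[3ex]
\ytableaushort{3462,\none15}&$120120$&\ytableaushort{1245,\none36}\\[3ex]
\ytableaushort{3461,\none25}&$120102$&\ytableaushort{1246,\none35}
\end{tabular}
\end{center}
For instance, the first tableau gives the reflection order
\[123\xrightarrow{e_2-e_1}213\xrightarrow{e_2}\bar213\xrightarrow{e_2+e_1}1\bar23\xrightarrow{e_3+e_2}13\bar2\xrightarrow{e_3-e_1}31\bar2\xrightarrow{e_3}\bar31\bar2.\]
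The elements of $\SBS(\lambda,r)$ with entries in $\{1,2\}$ are
\[\ytableaushort{1221,\none11}\qquad\ytableaushort{1222,\none11}\qquad\ytableaushort{1221,\none12}\qquad\ytableaushort{2222,\none11}\]
Each has $\comp(B)=2$, and their weights add up to $4x_1^4x_2^2+8x_1^3x_2^3+4x_1^2x_2^4=Q_{(4,2)}(x_1,x_2)$.
\end{ex}

\end{document}
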